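# OPTIMAL RATES IN THE STRONG INVARIANCE PRINCIPLE FOR LONG-RANGE DEPENDENT SEQUENCES

Claude

*Autonomous unpublished manuscript*

This paper is concerned with the Komlós–Major–Tusnády problem for functions of long-range dependent Gaussian sequences: how closely can their partial sums be approximated, almost surely, by the limiting Hermite process? We construct such approximations for every Hermite rank. The error is smaller by a power of $n$ than that of the reduction principle, and it can be far below $n^{1/2}$. A matching lower bound shows that our exponent is best possible for every odd rank, and for even functions of every even rank. In rank one it equals $\max\{(1-D)/(1+D),\,D/(6-4D)\}$, where $D$ is the decay exponent of the covariance. Strong approximations of the associated counting and Bahadur–Kiefer processes follow.

**1. Introduction.** Let $\{\eta_i\}$ be a stationary sequence of standard Gaussian variables whose spectral density is bounded away from zero and whose covariance satisfies

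$$
r(k):=E\eta_0\eta_k=k^{-D}\bigl(L+O(1/k)\bigr),\qquad k\to\infty, \tag{1.1}
$$

with constants $L>0$ and $0<D<1$. Long memory fractional Gaussian noise and invertible FARIMA sequences are examples. Let $G$ be a Borel function such that $EG(\eta_0)=0$ and $E|G(\eta_0)|^q<\infty$ for all $q$. No smoothness is assumed, so centered indicators are allowed. Expand $G$ in Hermite polynomials,

$$
G=\sum_{l\ge\tau}c_lH_l/l!,\qquad c_\tau\ne0,
$$

and assume that the Hermite rank $\tau$ satisfies $\tau D<1$. Let $m>\tau$ be an integer such that $c_l=0$ for $\tau<l<m$. One can always take $m=\tau+1$. If $G$ is even or odd, one can take $m=\tau+2$. Put

$$
S(t)=\sum_{1\le i\le t}G(\eta_i),\qquad a=c_\tau/\tau!,\qquad H=1-\tau D/2,\qquad K(t)=L|t|^{-D}.
$$

The weak limit of $S$ was found by Taqqu [14, 15] and Dobrushin and Major [8].

THEOREM A. *As $n\to\infty$, $n^{-H}S(n\,\cdot)$ converges weakly to $aZ$, where $Z$ is the Hermite process of rank $\tau$, normalized by $EZ^2(t)=\tau!\int_0^t\int_0^tK^\tau(u-v)\,du\,dv$.*

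The process $Z$ is continuous and $H$-self-similar, and it has stationary increments and moments of all orders. It is a fractional Brownian motion if $\tau=1$, and non-Gaussian otherwise.

Almost sure results in this setting rest on the reduction principle, which replaces $G$ by its first Hermite term. Csörgő, Szyszkowicz and Wang [6], building on Dehling and Taqqu [7], used it to approximate sequential empirical, quantile and Bahadur–Kiefer processes by functionals of $\sum H_\tau(\eta_i)$. The remaining step, from these sums to $Z$, has been studied for $\tau=1$ (cf. [16]). For Gaussian moving averages and square integrable $G$ of rank one, Csáki, Csörgő and Kulik [5] approximate $S$ by a fractional Brownian motion with error

$$
o\bigl(n^{\max(1-D,\,1/2)+\varepsilon}\bigr)\qquad\text{a.s.}, \tag{1.2}
$$

and they ask for analogues of their results in rank two. For fractional Gaussian noise and $G=H_\tau$, Breton and Nourdin [3] obtain an $L^2$ error $O(n^{1/2})$. In these constructions $S$ and $Z$ are built from the same noise. The best rates over *all* constructions are known for independent summands [10] and for large classes of weakly dependent ones [2]. We know of no such result in the setting of Theorem A.

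Define

$$
\theta=\max\Bigl\{1-\frac{mD}2,\ \frac{\tau D}2\Bigr\},\qquad
\theta^*=\frac{\theta}{1+2(H-\theta)}=\max\Bigl\{\frac{2-mD}{2+2(m-\tau)D},\ \frac{\tau D}{6-4\tau D}\Bigr\}.
$$

Our main result, Theorem 2.1, gives for every $\varepsilon>0$ a construction with

$$
S(t)-aZ(t)=O(t^{\theta^*+\varepsilon})\qquad\text{a.s.} \tag{1.3}
$$

Theorem 3.1 shows that the exponent $\theta^*$ cannot be lowered if $\tau$ is odd, or $m$ is even, or $\theta=\tau D/2$.

For $\tau=1$ and $m=2$, (1.3) improves the exponent in (1.2) for every $D$. At $D=2/3$, for instance, $1/2$ is replaced by $1/5$. For $G=H_\tau$ the exponent is $\tau D/(6-4\tau D)$. This case gives an almost sure approximation of the sums that drive the processes of [6].

REMARK 1.1. The form of $\theta^*$ has a simple explanation. On a block of length $b$, the laws of the normalized increments of $S$ and $aZ$ differ by about $b^{\theta-H}$. A sample of $n/b$ blocks detects this only if $b\le n^{1/(1+2(H-\theta))}$. Increments over longer blocks can therefore be matched exactly, while shorter blocks force an error $b^\theta$. The difficulty is to keep these errors from accumulating when the target is not Gaussian. This is done in Proposition 2.3, which takes the place of the dyadic quantile construction of [10].

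REMARK 1.2. Our assumptions on $G$ and $r$ are stronger than those of [5]. The lower bound is proved for polynomial $G$ and nonnegative $r$. When $\tau$ is even, $m$ is odd and $\theta>\tau D/2$, we prove (1.3) but do not claim that it is sharp. The construction depends on $G$, so for an empirical process it applies at each fixed level, and no uniformity in the level is asserted.

Section 2 contains the proof of (1.3), and Section 3 the lower bound. Section 4 treats counting and Bahadur–Kiefer processes.

**2. Partial sum processes, strong approximations.**

2.1. *Preliminaries.* Fix $0<\varepsilon<1/3$ so that $\vartheta:=\theta+2\varepsilon<H$. Fix also $p>1/\varepsilon$ and $\gamma$ with

$$
\frac1{1+2(H-\vartheta)}<\gamma<1. \tag{2.1}
$$

Let $R\le n$ be powers of 2. Constants $c,C>0$ never depend on $R$, on $n$, or on the parameters $s_0,u,s,\lambda$ introduced below.

We divide $(0,n]$ in two ways. The *leaves* are $(0,1]$ and the pieces obtained by cutting each $(2^l,2^{l+1}]$ into intervals of length $2^{[\varepsilon l]}$. The *top blocks* are $(0,R]$ and the pieces obtained by cutting each $(2^lR,2^{l+1}R]$ into intervals of length $2^{[\gamma l]}R$. A *block* is a dyadic interval which is a union of leaves. Top blocks are blocks because $\gamma>\varepsilon$. Every block $J$ satisfies $\sup J\le C|J|^{1/\varepsilon}$.

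Let $\beta(t)$, or $\beta(I)$, be the length of the top block containing the point $t$, or the set $I$. Then $\beta(t)\le Rt^\gamma$ for $t\ge1$, and

$$
1\le\frac{\beta(t)}{\beta(t')}\le C\Bigl(\frac t{t'}\Bigr)^\gamma\ \text{ if }t'\le t,\qquad\quad
\beta(t')\asymp\beta(t)\ \text{ if }|t-t'|\le\beta(t). \tag{2.2}
$$

Let $\mathcal P_0$ be the partition into top blocks. Obtain $\mathcal P_{j+1}$ by halving every member of $\mathcal P_j$ that is not a leaf. Thus $|J|\ge2^{-j}\beta(J)$ for $J\in\mathcal P_j$, with equality unless $J$ is a leaf.

Let $\mathcal E$ be the finite-dimensional space of additive functions $x$ on unions of leaves. We regard $S$ and $Z$ as elements of $\mathcal E$ through their increments. For right endpoints $t$ of leaves write $x(t)=x((0,t])$, and put

$$
\|x\|=\max_t\frac{|x(t)|}{\beta(t)^\vartheta t^\varepsilon}.
$$

For a function $\varphi$ on $\mathcal E$, with Lipschitz constant taken in this norm, put

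$$
[\![\varphi]\!]=\operatorname{Lip}(\varphi)+R^{\vartheta-H}\sup|\varphi|.
$$

We write $\nabla$ for the Malliavin derivative, $\nabla_e$ for the derivative in direction $e$, $\delta$ for the divergence, and $\|\cdot\|_{k,q}$ for the Gaussian Sobolev norms. The notation $F=\mathcal O(A)$ means that $\|F\|_{k,q}\le C_{k,q}A$ for all $k$ and $q$. Besides Hölder's inequality for these norms, we use the following standard facts (cf. Chapter 1 of [12]):

- $\|\delta(h)\|_{k,q}\le C\|h\|_{k+1,q}$;
- $\|F-EF\|_q\le C\|\nabla F\|_q$, also for Hilbert space valued $F$ (Poincaré's inequality);
- on a finite sum of Wiener chaoses, all these norms are equivalent to the $L^2$ norm.

Next we define a family of processes leading from $S$ to $aZ$. By (1.1), the spectral density of $\eta$ at frequency $x$ is asymptotic to a multiple of $|x|^{D-1}$ as $x\to0$. Since it is also bounded below, for some $v_0<1$ we can write

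$$
\eta_i=\xi_i+\sqrt{1-v_0}\,\omega_i .
$$

Here the $\omega_i$ are independent standard normal variables, and $\xi$ is an independent stationary Gaussian sequence with spectral density at least $c|x|^{D-1}$. With $\omega$ standard normal and $0\le v\le v_0$, put

$$
\begin{gathered}
g_v(x)=E(G-aH_\tau)(x+\sqrt{1-v}\,\omega),\qquad
\sigma^2(x)=\operatorname{Var}G(x+\sqrt{1-v_0}\,\omega),\\
\sigma_v(x)=E\sigma(x+\sqrt{v_0-v}\,\omega).
\end{gathered}
$$

These functions are smooth. Each of their derivatives is $O(e^{\kappa x^2})$ for every $\kappa>0$, uniformly in $v$. For $g_v$ this follows by differentiating the Gaussian kernel and using Hölder's inequality.

For $\sigma$, write $V=\sigma^2=\frac12Ed^2>0$, where $d$ is the difference of two independent copies of $G(x+\sqrt{1-v_0}\,\omega)$. Then $V^{(k)}=\frac12Ed^2\pi_k$, with $\pi_k$ a polynomial in the two normal variables. Each term of a derivative of $\sigma$ is a multiple of $V^{1/2-j}V^{(k_1)}\cdots V^{(k_j)}$, and

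$$
|V^{(k)}|\le CV^{1-1/(2j)}(Ed^2\pi_k^{2j})^{1/(2j)}.
$$

The powers of $V$ cancel, and the remaining factors have the stated growth.

Let ${:}x^l{:}=v^{l/2}H_l(x/\sqrt v)$ denote the Wick power of a centered Gaussian variable of variance $v$. The functions ${:}x^l{:}$, $g_v$ and $\sigma_v$ all solve

$$
\partial_vF=-\tfrac12\partial_x^2F. \tag{2.3}
$$

Moreover, $Eg_v^{(k)}(\sqrt v\,\omega)=0$ for $k<m$.

We use the cone representation familiar from multifractal models [1]. Let $W$ be Gaussian white noise on $\mathbb R\times(0,\infty)$ with intensity $LD(1+D)s^{-2-D}dy\,ds$, and put

$$
X_s(t)=W\{(y,s'):s'\ge s,\ |y-t|\le s'/2\}.
$$

Then $EX_s(t)X_{s'}(t')=K_{s\vee s'}(t-t')$, where

$$
K_s=\int_s^\infty k_{s'}\,ds',\qquad k_s(t)=LD(1+D)(s-|t|)_+s^{-2-D}.
$$

We have $K_s\le K$, $K_s(t)=K(t)$ for $|t|\ge s$, and $K_s(0)=L(1+D)s^{-D}$.

Since $K^\tau$ is locally integrable, $\int_0^t{:}X_s(u)^\tau{:}\,du$ converges in $L^2$ as $s\to0$. The limit is a version of $Z$. Indeed, for $\tau=1$ it is a fractional Brownian motion $B$. For general $\tau$, a covariance computation shows that it is also the $L^2$ limit of $N^{\tau-1}\sum_{j\le Nt}{:}(B(j/N)-B((j-1)/N))^\tau{:}$, to which Theorem A applies.

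Fix $s_1\ge1$ with $K_{s_1}(0)\le v_0$. Assume that $R\ge s_1$, and let $0<s_0\le1$. Take standard normal variables $z_i^0,\zeta_i$ such that these variables, $\xi$ and $W$ are all independent. We consider the random elements of $\mathcal E$ given by

$$
Y(A)=a\int_A{:}X(t)^\tau{:}\,dt+\sum_{i\in A}\bigl\{\lambda g_{v_i}(\tilde X_i)+\sigma_{v_i}(\tilde X_i)z_i+i^{-2}\zeta_i\bigr\},\qquad v_i=\operatorname{Var}\tilde X_i. \tag{2.4}
$$

The ingredients vary in three consecutive stages.

*Stage 1* ($0\le u\le1$). Here $\lambda=1$, $z_i=\sqrt{1-u}\,z_i^0$, and

$$
X(t)=\sqrt{1-u}\,\xi_{\lceil t\rceil}+\sqrt u\,X_{s_0}(t),\qquad
\tilde X_i=\sqrt{1-u}\,\xi_i+\sqrt u\,X_{s_1}(i).
$$

*Stage 2* ($s_1\le s\le n$). Here $\lambda=1$, $z_i=0$, $X=X_{s_0}$ and $\tilde X_i=X_{s\wedge\beta(i)}(i)$.

*Stage 3.* Here $z_i=0$, $X=X_{s_0}$, $\tilde X_i=X_{\beta(i)}(i)$, and $\lambda$ decreases from 1 to 0.

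Throughout, put

$$
y(t)=a\tau\,{:}X(t)^{\tau-1}{:},\qquad y_i=\lambda g_{v_i}'(\tilde X_i)+\sigma_{v_i}'(\tilde X_i)z_i .
$$

Propositions 2.1–2.3 hold uniformly over the three stages. The first is a moment bound of the kind used in [11].

PROPOSITION 2.1. *Let $w$ be a nonrandom function, $|w|\le1$, supported in an interval of length $b\ge1$. Then*

$$
\int w(t)y(t)\,dt=\mathcal O(b^{H+D/2}),\qquad \sum_iw(i)y_i=\mathcal O(b^H).
$$

*Moreover, $g_{v_i}(\tilde X_i)=\mathcal O(v_i^{m/2})$ and $g'_{v_i}(\tilde X_i)=\mathcal O(v_i^{(m-1)/2})$.*

PROOF. The integral belongs to a fixed chaos, and $|EX(t)X(t')|\le C|t-t'|^{-D}$. Computing its second moment gives the first bound.

Let $F=\sum_iw(i)g'_{v_i}(\tilde X_i)$. For $k\ge\tau$ and $q\ge2$, Minkowski's inequality gives

$$
\|\nabla^kF\|_q^2\le C\sum_{i,j}|w(i)w(j)|\,|E\tilde X_i\tilde X_j|^k\le Cb^{2-\tau D}.
$$

For $k<\tau$ we have $E\nabla^kF=0$, so Poincaré's inequality extends the bound to these $k$. The same argument, applied to a single term, proves the last two assertions.

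Finally, $\sum_iw(i)\sigma'_{v_i}(\tilde X_i)z_i=\mathcal O(b^{1/2})$. Indeed, each derivative of this sum consists of a sum whose terms are independent centered Gaussian given $\tilde X$, and of sums whose terms contain the mutually orthogonal factors $\nabla z_i$. Since $H>1/2$, the proof is complete. $\square$

We now show that the increment of $Y$ over one block can be changed without changing $Y$ elsewhere.

PROPOSITION 2.2. *There is an integer $M$ with the following property. For every block $J$ there are nonrandom directions $e_{J\ell}$ and random variables $U_{J\ell}$, $0\le\ell\le M$, such that*

$$
h_J=\sum_\ell U_{J\ell}e_{J\ell},\qquad T_J=\sum_\ell U_{J\ell}\nabla_{e_{J\ell}}Y\in\mathcal E
$$

*satisfy:*

(i) *$T_J$ vanishes outside $J$, and $T_J(J)=1$;*

(ii) *$\|U_{J\ell}\|_{2,8p}\le C|J|^{-H}$, and $\|T_J(I)\|_{2,8p}\le C$ for intervals $I\subset J$;*

(iii) *$|\sum_{J,\ell}x_{J\ell}e_{J\ell}|^2\le C\sum_{J,\ell}x_{J\ell}^2$ whenever $J$ ranges over blocks of one length.*

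PROOF. Let $b=|J|$, and let $e_{J0}$ be the unit direction of $\zeta_{\sup J}$. Then

$$
\nabla_{e_{J0}}Y(J)=(\sup J)^{-2}\ge cb^{-2/\varepsilon}. \tag{2.5}
$$

Let $M$ be a large power of 2. If $b<16M$, put $e_{J\ell}=0$ for $\ell\ge1$. Otherwise cut $J$ into intervals $J_1,\dots,J_M$ of length $b'=b/M$. We choose $e_{J\ell}$ so that it shifts $X$ and $\tilde X$ only on $J_\ell$, by amounts in $[0,Cb^{-D/2}]$, and shifts $X$ by at least $cb^{-D/2}$ on an interval of length $cb$.

In Stage 1 with $u\le1/2$, take the direction that adds to $\xi$ a tent sequence of height $b^{-D/2}$ supported in $J_\ell$. By the lower bound on the spectral density, the squared Cameron–Martin norm of a sequence $f$ is at most

$$
C\int_{-\pi}^\pi|\hat f(x)|^2|x|^{1-D}dx\le Cb^{D-1}\sum_if_i^2+Cb^{D+1}\sum_i(f_{i+1}-f_i)^2 .
$$

Applying this to linear combinations of the tents gives (iii).

In all other cases, take the normalized indicator of the box

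$$
\{(y,s):|y-t_\ell|\le b'/16,\ b'/4\le s\le b'/2\},
$$

where $t_\ell$ is the center of $J_\ell$. The intensity measure of this box is of order $b^{-D}$. The box lies in the cone at $t$ if $|t-t_\ell|\le b'/16$, and misses it if $t\notin J_\ell$. The boxes for blocks of one length are disjoint, so (iii) holds again.

By Proposition 2.1, $\nabla_{e_{J\ell}}Y(I)=\mathcal O(b^H)$ for $I\subset J$, and for $\ell\ge1$,

$$
\nabla_{e_{J\ell}}Y(J)=\Pi_\ell+\mathcal O(b^{H-D/2}),\qquad \Pi_\ell=\int f_\ell(t)y(t)\,dt, \tag{2.6}
$$

where $f_\ell(t)=\nabla_{e_{J\ell}}X(t)$.

Suppose that $b\ge16M$, and condition on the Gaussian variables orthogonal to $e_{J1},\dots,e_{JM}$. The coordinates $x_1,\dots,x_M$ along these directions have a joint density bounded by a constant, since $|e_{J\ell}|\le C$. The $f_\ell$ have disjoint supports. Hence $\Pi_\ell$ is a polynomial in $x_\ell$ alone, of degree $\tau-1$, whose leading coefficient $a\tau\int f_\ell^\tau$ has modulus at least $cb^H$. Factoring these polynomials (for $\tau=1$ they are constants) gives

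$$
P\Bigl\{\max_\ell|\Pi_\ell|\le2xb^H\Bigr\}\le Cx^{M/\tau},\qquad0<x\le1 .
$$

Put $\Lambda=b^{-2H}\sum_{\ell=0}^M(\nabla_{e_{J\ell}}Y(J))^2$. By (2.6) and Markov's inequality,

$$
P\{\Lambda\le x^2\}\le Cx^{M/\tau},\qquad b^{-D/4}\le x\le1.
$$

By (2.5), $\Lambda\ge cb^{-2-4/\varepsilon}$. Consequently, if $M>2\tau q$,

$$
E\Lambda^{-q}\le C+Cb^{q(2+4/\varepsilon)-MD/(4\tau)}.
$$

For any prescribed $q$, this is bounded in $b$ once $M$ is large. For $b<16M$, boundedness follows from (2.5).

Set $U_{J\ell}=b^{-2H}\Lambda^{-1}\nabla_{e_{J\ell}}Y(J)$. Then (i) holds by construction. The chain rule and Hölder's inequality give (ii), if $q$ is chosen large in terms of $p$. $\square$

The next proposition is the main step. Its hypotheses involve only increments within one top block, while its conclusion concerns the whole path.

PROPOSITION 2.3. *Let $\varphi$ be a smooth function on $\mathcal E$, bounded together with its derivatives.*

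(a) *Let $N$ be a random element of $\mathcal E$ such that $\|N(I)\|_{1,2p}\le A\beta(I)^\vartheta$ for every initial segment $I$ of a top block. Then*

$$
|E\varphi'(Y)[N]|\le CA[\![\varphi]\!].
$$

(b) *Let $\Gamma$ be a symmetric random element of $\mathcal E\otimes\mathcal E$. Suppose that*

$$
\sum_{J\in\mathcal P_j}|J|^{-H}\|\Gamma(J,I)\|_{2,8p}\le A\beta(I)^{\theta+\varepsilon} \tag{2.7}
$$

*for all $j\ge0$ and all intervals $I$ in a top block with $|I|\le2^{1-j}\beta(I)$. Then*

$$
|E\varphi''(Y)[\Gamma]|\le CA[\![\varphi]\!].
$$

PROOF. For smooth $\psi$ and $F$, Gaussian integration by parts reads

$$
E\bigl(F\,\psi'(Y)[T_J]\bigr)=E\bigl(\psi(Y)\,\delta(Fh_J)\bigr). \tag{2.8}
$$

Define random linear maps on $\mathcal E$ by

$$
P_jx=\sum_{J\in\mathcal P_j}x(J)T_J,\qquad Q_j=\mathrm{Id}-P_j .
$$

By Proposition 2.2(i), $Q_jx$ gives mass zero to each member of $\mathcal P_j$. Hence, if $t\in J'\in\mathcal P_j$ and $I'=J'\cap(0,t]$, then

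$$
(Q_jx)(t)=x(I')-x(J')T_{J'}(I'). \tag{2.9}
$$

This vanishes when $J'$ is a leaf, in particular when $2^j\ge\beta(t)$.

(a) Write $N=Q_0N+P_0N$. By (2.9), $\|(Q_0N)(t)\|_p\le CA\beta(t)^\vartheta$. Therefore

$$
|E\varphi'(Y)[Q_0N]|\le\operatorname{Lip}(\varphi)\,E\|Q_0N\|\le CA\operatorname{Lip}(\varphi)\Bigl(\sum_{t\ge1}t^{-\varepsilon p}\Bigr)^{1/p}.
$$

By (2.8), $E\varphi'(Y)[P_0N]=E\varphi(Y)\rho$, where $\rho=\delta(\sum_{J\in\mathcal P_0}N(J)h_J)$. Group the top blocks according to the interval $(2^lR,2^{l+1}R]$ containing them, and place $(0,R]$ in the group $l=0$. Applying Proposition 2.2(ii), (iii) and the continuity of $\delta$ to each group gives

$$
\|\rho\|_2\le CA\sum_{l\ge0}2^{(1-\gamma)l/2}(2^{\gamma l}R)^{\vartheta-H}\le CAR^{\vartheta-H}.
$$

The series converges by (2.1). This proves (a).

(b) For linear maps $O,O'$ on $\mathcal E$, put $\langle O,O'\rangle=\varphi''(Y)[(O\otimes O')\Gamma]$. This form is bilinear and symmetric, and $Q_j=0$ for large $j$. Telescoping $\langle Q_j,Q_j\rangle$ therefore gives

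$$
\langle\mathrm{Id},\mathrm{Id}\rangle=\langle P_0,\mathrm{Id}+Q_0\rangle+\sum_{j\ge0}\langle P_{j+1}-P_j,\ Q_j+Q_{j+1}\rangle. \tag{2.10}
$$

The right-hand side is a signed sum of terms $\langle P_k,O\rangle$. For each of them, (2.8) yields

$$
E\langle P_k,O\rangle=\sum_{J\in\mathcal P_k}E\varphi''(Y)[T_J,O\Gamma(J,\cdot)]=E\varphi'(Y)[N_{k,O}],
$$

where

$$
N_{k,O}(I)=\sum_{J\in\mathcal P_k}\delta\bigl((O\Gamma(J,\cdot))(I)\,h_J\bigr).
$$

Let $I$ be an initial segment of a top block, with right endpoint $t$. We claim that

$$
\|N_{k,O}(I)\|_{1,2p}\le CA\beta(I)^{\theta+\varepsilon}.
$$

For $O=\mathrm{Id}$ and $k=0$, this follows from (2.7) and Proposition 2.2. Otherwise $O=Q_j$ with $|k-j|\le1$, and $(Q_jx)(I)=(Q_jx)(t)$ is given by (2.9). If this is not identically zero, then $|I'|\le|J'|=2^{-j}\beta(I)\le2^{1-k}\beta(I)$. So (2.7), with the partition $\mathcal P_k$, applies to both $I'$ and $J'$, and the claim follows again.

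For a given $I$, only $O(\log(2\beta(I)))$ of these terms are nonzero. Thus $E\varphi''(Y)[\Gamma]=E\varphi'(Y)[N]$, where $N$ satisfies the hypothesis of (a) with $CA$ in place of $A$. $\square$

2.2. *Strong approximations by Hermite processes.* We now pass through the three stages.

PROPOSITION 2.4. *For every bounded Lipschitz function $\varphi$ on $\mathcal E$,*

$$
|E\varphi(S)-E\varphi(aZ)|\le C[\![\varphi]\!].
$$

PROOF. By mollification we may assume that $\varphi$ is as in Proposition 2.3.

*Passage to Stage 1.* We use the following theorem of Sakhanenko [13]. Independent centered variables $V_i$ can be coupled with independent centered normal variables $V_i'$ of the same variances so that, for a given $p>2$,

$$
E\max_k\Bigl|\sum_{i\le k}(V_i-V_i')\Bigr|^p\le C_p\sum_iE|V_i|^p.
$$

We apply it conditionally, as is done in [2]. Given $\xi$, the variables $G(\eta_i)$ are independent, with means $a\,{:}\xi_i^\tau{:}+g_{v_0}(\xi_i)$ and variances $\sigma^2(\xi_i)$. Couple separately on $(0,1]$ and on each $(2^l,2^{l+1}]$. The maximal error on the latter interval has $L^p$ norm $O(2^{l/p})$. Since $\sum_l2^{l/p-l\varepsilon}<\infty$ and $\sum_ii^{-2}<\infty$, the process $Y$ at $u=0$ satisfies

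$$
|E\varphi(S)-E\varphi(Y)|\le C\operatorname{Lip}(\varphi).
$$

*The interpolation formula.* In Stages 1 and 2, let $\dot C(\cdot,\cdot)$ denote the derivative of a covariance with respect to the parameter of the stage. Apply the usual Gaussian interpolation formula, first with Riemann sums in (2.4) and then passing to the limit. The terms containing $\varphi'$ cancel by (2.3). The derivative of $E\varphi(Y)$ is therefore $E\varphi''(Y)[\Gamma]$, where

$$
\begin{aligned}
2\Gamma(J,I)={}&\int_J\int_I\dot C(X(t),X(t'))y(t)y(t')\,dt\,dt'
+\sum_{i\in J,\,i'\in I}\dot C(\tilde X_i,\tilde X_{i'})y_iy_{i'}\\
&+\sum_{i\in J}y_i\int_I\dot C(\tilde X_i,X(t))y(t)\,dt
+\sum_{i\in I}y_i\int_J\dot C(\tilde X_i,X(t))y(t)\,dt\\
&+\sum_{i\in I\cap J}\dot C(z_i,z_i)\sigma_{v_i}^2(\tilde X_i).
\end{aligned}\tag{2.11}
$$

To verify (2.7), fix $j$ and $I$. Write $\beta=\beta(I)$ and $b=2^{-j}\beta$, so that $|I|\le2b$.

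*Stage 1.* Let $I_i=(i-1,i]$. We claim that (2.11) gives

$$
\Gamma(I_i,I_{i'})=\mathcal O\bigl((1+|i-i'|)^{-1-D}\bigr). \tag{2.12}
$$

By (1.1), every $\dot C$ in (2.11) is $O((1+|i-i'|)^{-1-D})$ on these intervals. For $\dot C(X(t),X(t'))$ this holds in the norm of $L^\tau(I_i\times I_{i'})$, and for the other kernels it holds pointwise. Proposition 2.1 therefore covers all terms except the first.

For the first term we use Finner's inequality [9]. On a product of probability spaces, if each coordinate occurs in at most $\tau$ of the functions $f_k$, then

$$
\int\prod_k|f_k|\le\prod_k\|f_k\|_\tau. \tag{2.13}
$$

By the diagram formula, the second moment of the first term is a finite sum of integrals in four variables. Each variable occurs in one factor $\dot C$ and in $\tau-1$ covariances of $X$. The latter are bounded in $L^\tau$ on unit squares because $\tau D<1$. Hence (2.13) and the equivalence of norms prove (2.12).

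It follows from (2.12) and (2.2) that the left-hand side of (2.7) is at most

$$
C\sum_{i'\in I}\sum_i(2^{-j}\beta(i))^{-H}(1+|i-i'|)^{-1-D}\le C|I|b^{-H}\le C\beta^{1-H}\le C\beta^\theta .
$$

Here we used $\beta(i)\ge c\beta$ for $i\ge i'/2$, and $\sum_{i<i'/2}(i'/i)^{\gamma H}\le Ci'$. By Proposition 2.3(b), Stage 1 changes $E\varphi(Y)$ by at most $C[\![\varphi]\!]$.

*Stage 2.* Now the only nonzero kernels are

$$
\begin{aligned}
\dot C(\tilde X_i,X(t))&=-k_s(t-i)\,1\{s<\beta(i)\},\\
\dot C(\tilde X_i,\tilde X_{i'})&=-k_s(i-i')\,1\{s<\beta(i)\vee\beta(i')\}.
\end{aligned}
$$

They are $O(s^{-1-D})$ and vanish at distances larger than $s$. By (2.2), $\Gamma(J,I)=0$ unless $\beta(J)\asymp\beta$ and $s\le C\beta$. In that case $|J|\ge cb$, and $y_i=\mathcal O(s^{-(m-1)D/2})$ for $i\in I\cup J$.

Put $B_i=(i-2s,i+2s]$. Proposition 2.1 gives

$$
\|\Gamma(J,I)\|_{2,8p}\le Cs^{-1-mD/2}\Bigl(\sum_{i\in I}|J\cap B_i|^H+\sum_{i\in J}|I\cap B_i|^H\Bigr).
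$$

For the mixed terms we used $x^{H+D/2}\le Cs^{D/2}x^H$, and for the double sum we used $xs^{-mD/2}\le Cx^H$. Both hold for $x\le4s$.

Multiply the expression in parentheses by $|J|^{-H}$ and sum over $J$. The result is at most $Cb^{1-H}s^H$ if $s\le b$, and at most $Cs$ if $s>b$. In both cases it is at most $C\beta^{1-H}s^H$. Recall that $1-mD/2\le\theta$ and $\theta+H\ge1$. The left-hand side of (2.7) is therefore bounded by

$$
Cs^{-1}s^{\theta+H-1}\beta^{1-H}\,1\{s\le C\beta\}\le Cs^{-1-\varepsilon}\beta^{\theta+\varepsilon}.
$$

Apply Proposition 2.3(b) with $A=Cs^{-1-\varepsilon}$ and integrate in $s$. Thus Stage 2 also contributes at most $C[\![\varphi]\!]$.

*Stage 3.* The derivative in $\lambda$ is $E\varphi'(Y)[N]$, where $N(I)=\sum_{i\in I}g_{v_i}(\tilde X_i)$. Since $v_i=L(1+D)\beta(i)^{-D}$, Proposition 2.1 gives $N(I)=\mathcal O(\beta(I)^{1-mD/2})$ for $I$ in a top block. Hence Proposition 2.3(a) applies.

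At the end of Stage 3, remove the terms $i^{-2}\zeta_i$, at a cost $C\operatorname{Lip}(\varphi)$, and let $s_0\to0$. What remains converges to $aZ$. $\square$

The main conclusion of the paper follows.

THEOREM 2.1. *Under the assumptions of Section 1, for every $\varepsilon>0$ one can define $\{\eta_i\}$ and the Hermite process $Z$ on one probability space so that, as $T\to\infty$,*

$$
\sup_{0\le t\le T}|S(t)-aZ(t)|=O(T^{\theta^*+\varepsilon})\qquad a.s.
$$

PROOF. We keep the parameters of Section 2.1. The norm

$$
\|x\|_*=\max_t|x(t)|/t^{\gamma\vartheta+\varepsilon}
$$

does not depend on $R$, and $\|x\|_*\le R^\vartheta\|x\|$. Proposition 2.4 gives

$$
|E\varphi(S)-E\varphi(aZ)|\le CR^\vartheta\operatorname{Lip}_*(\varphi)+CR^{\vartheta-H}\sup|\varphi|. \tag{2.14}
$$

This holds for every dyadic $R\ge s_1$, since $n$ can be enlarged without changing $\varphi$.

Fix $0<\alpha<1-\vartheta/H$, and suppose that $|\varphi(x)-\varphi(x')|\le\|x-x'\|_*^\alpha$. For $j\ge0$ put

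$$
\varphi_j(x)=\inf_{x'}\{\varphi(x')+2^{j(\alpha-1)}\|x-x'\|_*\}.
$$

Then $0\le\varphi-\varphi_j\le2^{j\alpha}$ and $\operatorname{Lip}_*(\varphi_j)\le2^{j(\alpha-1)}$. Apply (2.14) to $\varphi_j-\varphi_{j+1}$ with $R\asymp2^{j/H}$. The resulting bounds $C2^{j(\alpha-1+\vartheta/H)}$ are summable. Also $|\varphi-\varphi_0|\le1$, and for fixed $n$ we have $E\varphi_j(S)-E\varphi_j(aZ)\to0$ as $j\to\infty$. Hence $|E\varphi(S)-E\varphi(aZ)|\le C$.

By Kantorovich–Rubinstein duality for the metric $\|x-x'\|_*^\alpha$, for every dyadic $n$ there is a coupling with $E\|S-aZ\|_*^\alpha\le C$. Extend it, by conditional distributions, to a coupling of $\{\eta_i\}$ and the whole process $Z$. These couplings have fixed marginals, so they are tight. Under a weak limit point, lower semicontinuity and monotone convergence give

$$
E\sup_t\bigl(|S(t)-aZ(t)|/t^{\gamma\vartheta+\varepsilon}\bigr)^\alpha\le C,
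$$

where $t$ now runs through the right endpoints of all leaves in $(0,\infty)$.

The leaf containing $t$ has length $O(t^\varepsilon)$. By the Borel–Cantelli lemma, both $G(\eta_i)$ and the oscillation of $Z$ on $[i-1,i]$ are $O(i^\varepsilon)$ a.s. Thus the error over all real $t\le T$ is $O(T^{\gamma\vartheta+2\varepsilon})$ a.s. Taking $\varepsilon$ small and $\gamma$ close to its lower bound in (2.1) brings this exponent arbitrarily close to $\theta^*$. $\square$

**3. Optimality of the rate of approximation.** In this section we assume in addition that $G$ is a polynomial and that $r\ge0$.

If $\theta=\tau D/2$, then $mD>1$. In that case, by (1.1), $n^{-1}(\operatorname{Var}S(n)-\operatorname{Var}aZ(n))$ converges to

$$
\rho_G=\frac{c_\tau^2}{\tau!}\sum_{k\in\mathbb Z}\Bigl\{r(k)^\tau-\int_0^1\!\!\int_0^1K^\tau(k+u-v)\,du\,dv\Bigr\}+\sum_{l\ge m}\frac{c_l^2}{l!}\sum_{k\in\mathbb Z}r(k)^l .
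$$

We consider the following two cases:

(i) $\theta>\tau D/2$, $c_m\ne0$, and either $\tau$ is odd or $m$ is even;

(ii) $\theta=\tau D/2$ and $\rho_G\ne0$.

For an integer $b\ge2$, put $\Delta=b^{\theta-H}=\max(b^{-(m-\tau)D/2},b^{\tau D-1})$, and define polynomials in $x$ by

$$
M_k(b,x)=E\Bigl(b^{-H}\sum_{i=1}^bG(\eta_i+xb^{-D/2})\Bigr)^k .
$$

PROPOSITION 3.1. *For every $k$ there is a polynomial $M_k$, with $M_k(0)=E(aZ(1))^k$, such that the coefficients of $M_k(b,\cdot)-M_k$ are $O(\Delta\log b)$. In cases* (i) *and* (ii), *for some $k$ and some $C_0\ne0$,*

$$
M_k(b,0)-M_k(0)\sim C_0\Delta,\qquad b\to\infty. \tag{3.1}
$$

PROOF. Put $V_l=b^{lD/2-1}\sum_{i\le b}H_l(\eta_i)$. The normalized sum in $M_k(b,x)$ equals

$$
\sum_l\frac{c_l}{l!}\,b^{-(l-\tau)D/2}\sum_{j=0}^l\binom ljx^jV_{l-j}=S'+S'',
$$

where $S'$ is the term with $l=\tau$.

By the diagram formula, $EV_{l_1}\cdots V_{l_k}$ is a combination, with positive coefficients, of integrals over $[0,1]^k$. These are indexed by the multigraphs without loops having degrees $l_1,\dots,l_k$. Each edge carries the kernel

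$$
K^{(b)}(u,v)=b^Dr(\lceil bu\rceil-\lceil bv\rceil)\le C|u-v|^{-D},
$$

which tends to $K(u-v)$ almost everywhere. By (2.13), integrating out any set of vertices of degree at most $\tau$ gives a bounded factor, uniformly in the positions of the other vertices.

In $E(S')^k$ all degrees are at most $\tau$. Replace $K^{(b)}$ by $K$ one edge at a time, and call the result $M_k(x)$. Each replacement costs at most

$$
C\int_0^1\!\!\int_0^1|K^{(b)}(u,v)-K(u-v)|\,|u-v|^{-(\tau-1)D}du\,dv\le Cb^{\tau D-1}.
$$

Indeed, the difference of the kernels is $O(b^{-1}|u-v|^{-1-D})$ for $|u-v|>2/b$.

In $E(S')^{k-1}S''$ at most one degree exceeds $\tau$, so this expectation is $O(b^{-(m-\tau)D/2})$. Next, $\|V_l\|_q^2\le C(1+b^{lD-1})\log b$. By Hölder's inequality, the terms with at least two factors $S''$ are therefore

$$
O\bigl((b^{-(m-\tau)D}+b^{\tau D-1})\log b\bigr).
$$

These estimates hold for each $x$, and the degree in $x$ is bounded, so they hold for the coefficients too. Theorem A and the boundedness of moments identify $M_k(0)$.

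In case (ii), (3.1) holds with $k=2$. In case (i), choose $k$ so that $(k-1)\tau\ge m$ and $(k-1)\tau+m$ is even. A multigraph without loops and with degrees $\tau,\dots,\tau,m$ then exists. By dominated convergence, $EV_\tau^{k-1}V_m$ has a positive limit. Its coefficient in $M_k(b,0)$ is $ka^{k-1}(c_m/m!)\Delta$, and all other contributions to $M_k(b,0)-M_k(0)$ are $o(\Delta)$. $\square$

A discrepancy in one moment does not by itself exclude an almost sure approximation. We shall detect it by averaging over many blocks, combining several block lengths to cancel the long memory of the average.

THEOREM 3.1. *In cases* (i) *and* (ii), *for every joint construction of $\{\eta_i\}$ and $Z$,*

$$
\lim_{x\downarrow0}\limsup_{n\to\infty}P\Bigl\{\max_{1\le j\le n}|S(j)-aZ(j)|\le xn^{\theta^*}\Bigr\}=0 .
$$

*In particular, the event $\{S(n)-aZ(n)=o(n^{\theta^*})\}$ has probability zero.*

PROOF. Take $k$ as in (3.1), and an integer $l_0>1/D$. Since $\theta-H<0$, the Vandermonde system

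$$
\sum_{j=0}^{l_0+1}\alpha_j2^{jlD/2}=0\quad(0\le l\le l_0),\qquad\sum_{j=0}^{l_0+1}\alpha_j2^{j(\theta-H)}=1 \tag{3.2}
$$

has a solution. Let $I_1,\dots,I_N$ be consecutive intervals of length $2^{l_0+1}b$, starting at zero. For a path $x$, put

$$
\psi_\nu(x)=\sum_j\alpha_j\operatorname*{Ave}_J\bigl(|J|^{-H}x(J)\bigr)^k,\qquad
\Psi(x)=\frac1N\sum_{\nu=1}^N\psi_\nu(x),
$$

where the average is over the partition of $I_\nu$ into intervals $J$ of length $2^jb$. By self-similarity, (3.1) and (3.2),

$$
E\Psi(aZ)=0,\qquad E\Psi(S)\sim C_0\Delta. \tag{3.3}
$$

Regard $\psi_\nu=\psi_\nu(S)$ as a polynomial in the variables $\eta_i$, $i\in I_\nu$. Its chaos expansion gives the finite sum

$$
\operatorname{Cov}(\psi_\nu,\psi_{\nu'})=\sum_{l\ge1}\frac1{l!}\sum_{\mathbf i\in I_\nu^l,\ \mathbf j\in I_{\nu'}^l}E\partial_{\mathbf i}\psi_\nu\;E\partial_{\mathbf j}\psi_{\nu'}\prod_{q=1}^lr(i_q-j_q). \tag{3.4}
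$$

The quantity $b^{-lD/2}\sum_{\mathbf i}E\partial_{\mathbf i}\psi_\nu$ is the $l$th derivative at zero of $\sum_j\alpha_jM_k(2^jb,2^{jD/2}x)$. By Proposition 3.1 and (3.2), it is $O(\Delta\log b)$ for $l\le l_0$.

For every $l$ we also have

$$
b^{-lD/2}\sum_{\mathbf i}|E\partial_{\mathbf i}\psi_\nu|\le C.
$$

To see this, replace the $\alpha_j$ and the Hermite coefficients of $G$ by their absolute values. Since $r\ge0$, the new expectations are nonnegative and dominate the absolute values of the old ones. Their sum is bounded by the first assertion of Proposition 3.1.

If $d=|\nu-\nu'|\ge2$, then uniformly in $i\in I_\nu$ and $j\in I_{\nu'}$,

$$
b^Dr(i-j)=L(2^{l_0+1}d)^{-D}+O(d^{-1-D}).
$$

Inserting this into (3.4) yields

$$
|\operatorname{Cov}(\psi_\nu,\psi_{\nu'})|\le C\Delta^2(\log b)^2d^{-D}+Cd^{-1-D}.
$$

The variances of the $\psi_\nu$ are bounded. Hence

$$
\operatorname{Var}\Psi(S)\le CN^{-1}+C\Delta^2(\log b)^2N^{-D}.
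$$

Letting $b\to\infty$ with $N$ fixed, and using Theorem A and self-similarity, we also get $\operatorname{Var}\Psi(aZ)\le C/N$.

Now take $N=\lceil A\Delta^{-2}\rceil$, with $A$ large and fixed. By (3.3) and Chebyshev's inequality,

$$
|\Psi(S)-\Psi(aZ)|\ge|C_0|\Delta/2
$$

with probability at least $1-C/A-o(1)$. On the other hand, the mean value theorem gives

$$
|\Psi(S)-\Psi(aZ)|\le\Xi\,b^{-H}\max_{j\le2^{l_0+1}bN}|S(j)-aZ(j)|.
$$

Here $\Xi$ is a constant multiple of an average of absolute $(k-1)$th powers of normalized increments of $S$ and $aZ$, so $E\Xi\le C$. The maximum is therefore at least $cb^\theta/A$ with probability at least $1-C/A-o(1)$.

Given $n$, choose the largest $b$ with $2^{l_0+1}bN\le n$. Then $b^\theta\asymp(n/A)^{\theta^*}$, and letting $A\to\infty$ proves the first assertion. The second follows by Fatou's lemma. $\square$

REMARK 3.1. If $\theta=\tau D/2$, then (ii) holds for $G=H_\tau+cH_m$ for all but at most two values of $c$. If $\theta>\tau D/2$ and the parity condition holds, then (i) holds for every $c\ne0$. This gives the sharpness stated in Section 1.

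For fractional Gaussian noise, $r(k)=\int_0^1\int_0^1K(k+u-v)\,du\,dv$. Jensen's inequality then gives $\rho_{H_\tau}<0$ for $\tau\ge2$. Thus the exact almost sure exponent for these Hermite variations of fractional Brownian motion is $\tau D/(6-4\tau D)$.

**4. Counting and Bahadur–Kiefer processes, strong approximations.** Let $\mu>0$. Following [4, 5], define the sum, counting and Bahadur–Kiefer processes

$$
\begin{gathered}
S_\mu(t)=\mu[t]+S(t),\qquad N_\mu(t)=\inf\{u:S_\mu(u)>\mu t\},\\
R_\mu(t)=S_\mu(t)+\mu N_\mu(t)-2\mu t .
\end{gathered}
$$

In those papers these processes are approximated in Hermite rank one. Theorem 2.1 gives approximations in every rank.

THEOREM 4.1. *Under the assumptions of Section 1, for every $\varepsilon>0$ there is a construction for which, almost surely as $t\to\infty$,*

$$
\mu(N_\mu(t)-t)=-aZ(t)+O\bigl(t^{\max(H^2,\theta^*)+\varepsilon}\bigr)
$$

*and*

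$$
R_\mu(t)=a\bigl\{Z(t)-Z(t-aZ(t)/\mu)\bigr\}+O\bigl(t^{\max(H^3,\theta^*)+\varepsilon}\bigr).
$$

PROOF. Apply Theorem 2.1 with a small $\varepsilon'>0$. Then $N_\mu(t)/t\to1$ a.s. The overshoot $S_\mu(N_\mu(t))-\mu t$ is bounded by one summand, so it is $O(t^{\varepsilon'})$ a.s. Consequently,

$$
\mu(N_\mu(t)-t)=-aZ(N_\mu(t))+O(t^{\theta^*+\varepsilon'}) \tag{4.1}
$$

and

$$
R_\mu(t)=a\{Z(t)-Z(N_\mu(t))\}+O(t^{\theta^*+\varepsilon'}). \tag{4.2}
$$

Self-similarity, stationarity of increments and the Borel–Cantelli lemma give, almost surely and uniformly in $u,v\le2t$,

$$
|Z(u)-Z(v)|=O\bigl(t^{\varepsilon'}(1+|u-v|)^H\bigr). \tag{4.3}
$$

By (4.1) and (4.3), $N_\mu(t)-t=O(t^{H+\varepsilon'})$. Using (4.3) in (4.1) once more gives the first assertion. Inserting that assertion into (4.2), and using (4.3) again, gives the second, provided that $\varepsilon'$ is small enough. $\square$
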